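# A short proof of the optimal rate of normal approximation for Wiener chaos vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Chen proved that, for asymptotically normal vectors in a fixed Wiener chaos, a smooth distance to the Gaussian limit has exactly the order of the third and fourth cumulants. We give a short proof. The upper bound comes from one first-order linear differential equation, used twice. The lower bound follows from the upper bound by truncating one polynomial. No Stein equation, iterated Gamma operator or fifth-order expansion is needed. Both bounds hold for every chaos vector, with no convergence assumption, and the dependence on the covariance is explicit.

## 1. The result

Fix $q\ge2$ and $d\ge1$. Let $\mathcal H_p$ be the $p$-th Wiener chaos of an isonormal Gaussian process over a real separable Hilbert space $\mathfrak H$. For $F=(F_1,\dots,F_d)\in\mathcal H_q^d$ with covariance matrix $C$, put

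$$
K_3=\sum_{|m|=3}\big|E[F^m]\big|,\qquad K_4=\sum_{i=1}^d\big(E[F_i^4]-3C_{ii}^2\big),\qquad M(F)=\max(K_3,K_4).
$$

Here $m$ is a multi-index. Since $F$ is centered, $E[F^m]$ is the joint cumulant $\kappa_m(F)$ when $|m|=3$. The terms of $K_4$ are the fourth cumulants of the components. Let

$$
\rho(F,G)=\sup_g\big|E g(F)-E g(G)\big|,
$$

where $g$ ranges over the functions in $C^4(\mathbb R^d)$ with $\|\partial^m g\|_\infty\le1$ for all $0\le|m|\le4$.

**Theorem.** *There are constants $0<c_1<c_2<\infty$, depending only on $q$ and $d$, with the following property. For every $F\in\mathcal H_q^d$, with possibly singular covariance matrix $C$, and for $Z\sim\mathcal N_d(0,C)$,*

$$
\frac{c_1}{\max(1,\operatorname{tr}C)^2}\,M(F)\;\le\;\rho(F,Z)\;\le\;c_2\,M(F).
$$

Chen's main theorem [4, Theorem 3.1] says that $\rho(F^{(n)},Z)\asymp M(F^{(n)})$ for large $n$, when $F^{(n)}\in\mathcal H_q^d$ has covariance $C$ and converges in law to $Z$. It follows by applying the Theorem to each $F^{(n)}$.

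One point of wording in [4] needs correction. The statement there says that both constants depend only on $q$ and $d$, but the lower constant in its proof contains the factor $\exp(-\frac12\max_{t\in\{-1,0,1\}^d}t^TCt)$. Section 6 shows that some dependence on $C$ is unavoidable, and that our exponent $2$ cannot be lowered in general.

### Previous results and proofs

The fourth moment theorem is due to Nualart and Peccati [15], and its vector version to Peccati and Tudor [16]. Upper bounds of order $\sqrt{K_4}$ are classical [11, 12]. For $d=1$, the optimal rate was found by Biermé, Bonami, Nourdin and Peccati [2] for a smooth distance, by Nourdin and Peccati [13] for total variation, and by Ebina, Nourdin and Peccati [6] for densities. Campese [3] obtained optimal rates for vectors under additional assumptions.

The three closest proofs are the following.

* **Chen [4]** follows [2]. The proof expands Stein's equation in iterated Gamma variables and estimates those of orders three, four and five through iterated contractions. The lower bound uses the fifth-order expansion and four families of trigonometric test functions.
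* **Chen, Chen and Liu [5]** obtain the same rate, for $C=I$, in Sobolev norms of densities and in the total variation, Kolmogorov and Wasserstein distances. They replace Stein's equation by Gaussian interpolation and use superconvergence [7]. They still need the iterated Gamma estimates and, for the lower bound, a longer expansion with remainder $O(M^2+K_4^{5/4})$.
* **Mansanarez, Poly and Swan [10]** prove non-asymptotic Edgeworth expansions of every order in total variation for scalar chaos variables; [9] treats scalar sums of chaoses. They avoid contractions by inverting polynomials in the Ornstein–Uhlenbeck operator on functions of high Hermite rank. They recover the optimal scalar rate by combining their first- and second-order expansions.

### What is new

1. **One identity replaces the Gamma calculus.** Lemma 2 is Gaussian interpolation with a weight taken from a chaos of order less than $2q$. Using it twice gives the exact formula (7), whose remainder is quadratic in the centered Malliavin matrix. The classical estimate of order $\sqrt{K_4}$ then gives the optimal upper bound.
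2. **The lower bound needs no further expansion.** Each of the three proofs above expands one order further to get it. We deduce it directly from the upper bound.
3. **The conclusion is stronger than in [4].** It holds for every $F$, and the lower constant decays polynomially rather than exponentially in $C$.

Unweighted Gaussian interpolation is standard [12, §6.1]. The spectral approach to chaos goes back to Ledoux [8] and Azmoodeh, Campese and Poly [1], and its use for higher-order expansions is due to [10]. Lemma 2 can be read as an explicit resolvent formula, and in that sense it is related to the inversion in [10].

## 2. Standard facts

Write $A:B=\sum_{i,j}A_{ij}B_{ij}$. Let $C^k_{\rm pol}$ be the class of $C^k$ functions on $\mathbb R^d$ whose derivatives of orders $0,\dots,k$ grow at most polynomially. Let $D$ be the Malliavin derivative and $L$ the Ornstein–Uhlenbeck generator. We use three textbook facts; see [14, Chapter 1] or [12, Chapter 2].

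**(a) Chain rule.** The chaoses are mutually orthogonal, $L$ is self-adjoint, and $L=-p$ on $\mathcal H_p$. For $F\in\mathcal H_q^d$ and $h\in C^2_{\rm pol}$, the variable $h(F)$ is in the domain of $L$, and

$$
Lh(F)=\sum_i\partial_ih(F)\,LF_i+\sum_{i,j}\partial_{ij}h(F)\,\langle DF_i,DF_j\rangle .
$$

(The usual statement assumes bounded derivatives. It extends by truncation, because $L$ is closed and $F$ and $DF$ have all moments.)

**(b) Hypercontractivity.** If $U\in\mathcal H_p$, then $U$ has all moments and $\|U\|_4\le3^{p/2}\|U\|_2$.

**(c) Multiple integrals.** The elements of $\mathcal H_p$ are the integrals $I_p(f)$ with $f\in\mathfrak H^{\odot p}$. They satisfy $E[I_p(f)^2]=p!\|f\|^2$, $DI_p(f)=pI_{p-1}(f)$, and

$$
I_p(f)I_p(g)=\sum_{r=0}^p r!\binom pr^2I_{2p-2r}(f\tilde\otimes_r g).
$$

Here $\otimes_r$ contracts $r$ pairs of variables and the tilde denotes symmetrization.

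Fix $F\in\mathcal H_q^d$ with covariance $C$, and define the random symmetric matrix

$$
S_{ij}=\frac1q\langle DF_i,DF_j\rangle-C_{ij}.
$$

The next lemma is the classical estimate behind the $\sqrt{K_4}$ bound [15; 12, §§5.2, 6.2]. We include its proof for completeness. It is the only place where kernels appear.

**Lemma 1.** *Each $F_i$ has a nonnegative fourth cumulant. Moreover $S_{ij}=\sum_{p=1}^{2q-2}S^{(p)}_{ij}$, where $S_{ij}^{(p)}\in\mathcal H_p$ and $\|S^{(p)}_{ij}\|_4\le c(q)\sqrt{K_4}$.*

*Proof.* Write $F_i=I_q(f_i)$. Keeping only the chaoses of orders $0$ and $2q$ in $F_i^2$ gives

$$
E[F_i^4]\ge C_{ii}^2+(2q)!\,\|f_i\tilde\otimes_0f_i\|^2
=C_{ii}^2+q!^2\sum_{r=0}^q\binom qr^2\|f_i\otimes_rf_i\|^2 .
$$

To see the equality, write $(2q)!\|f\tilde\otimes_0f\|^2=\sum_\pi\langle f\otimes f,\pi(f\otimes f)\rangle$, where $\pi$ permutes the $2q$ variables. There are $q!^2\binom qr^2$ permutations that keep exactly $r$ of the first $q$ variables among the first $q$, and each contributes $\|f\otimes_rf\|^2$.

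The terms $r=0$ and $r=q$ each contribute $C_{ii}^2$. Hence

$$
\sum_{r=1}^{q-1}\|f_i\otimes_rf_i\|^2\le E[F_i^4]-3C_{ii}^2. \tag{1}
$$

Next, (c) gives

$$
S_{ij}=\sum_{r=1}^{q-1}q\,(r-1)!\binom{q-1}{r-1}^2I_{2q-2r}(f_i\tilde\otimes_rf_j),
$$

since the omitted term $r=q$ equals $C_{ij}$. For $1\le r\le q-1$, Cauchy–Schwarz and (1) give

$$
\|f_i\tilde\otimes_rf_j\|^2\le\|f_i\otimes_rf_j\|^2=\langle f_i\otimes_{q-r}f_i,\;f_j\otimes_{q-r}f_j\rangle\le K_4 .
$$

The isometry in (c) and hypercontractivity finish the proof. ∎

## 3. Interpolation with a weight

Take $Z\sim\mathcal N_d(0,C)$ independent of the isonormal process, and set

$$
Y_t=tF+\sqrt{1-t^2}\,Z,\qquad 0\le t\le1 .
$$

**Lemma 2.** *Let $U\in\mathcal H_p$ with $0\le p<2q$, and put $\alpha=p/q$. For $h\in C^2_{\rm pol}$ and $0<s\le1$,*

$$
E[Uh(Y_s)]=E[U]\,E[h(Z)]+s\,E[UF]\cdot E[\nabla h(Z)]
+s^\alpha\int_0^s t^{1-\alpha}\,E\big[U\,S:\nabla^2h(Y_t)\big]\,dt. \tag{2}
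$$

*Proof.* Let $u(t)=E[Uh(Y_t)]$. By dominated convergence, $u$ is continuous on $[0,1]$ and $C^2$ on $[0,1)$. Differentiate, and use the Gaussian integration by parts formula $E[Z_i\phi(Z)]=\sum_jC_{ij}E[\partial_j\phi(Z)]$. This gives

$$
u'(t)=E[U\,F\cdot\nabla h(Y_t)]-t\,E[U\,C:\nabla^2h(Y_t)]. \tag{3}
$$

With $Z$ held fixed, the chain rule (a) reads

$$
-\frac1q\,Lh(Y_t)=t\,F\cdot\nabla h(Y_t)-t^2\,(C+S):\nabla^2h(Y_t).
$$

Multiply by $U$ and take expectations. Since $L$ is self-adjoint and $LU=-pU$, the left side becomes $\alpha u(t)$. Comparing with (3), we obtain

$$
t\,u'(t)-\alpha\,u(t)=t^2\,E\big[U\,S:\nabla^2h(Y_t)\big]. \tag{4}
$$

By orthogonality of the chaoses, $u(0)=E[U]E[h(Z)]$ vanishes unless $\alpha=0$, and $u'(0)=E[UF]\cdot E[\nabla h(Z)]$ vanishes unless $\alpha=1$. Therefore $v(t)=u(t)-u(0)-tu'(0)$ also satisfies (4). That is,

$$
\big(t^{-\alpha}v(t)\big)'=t^{1-\alpha}\,E\big[U\,S:\nabla^2h(Y_t)\big],\qquad 0<t<1.
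$$

Since $v(t)=O(t^2)$ and $\alpha<2$, we have $t^{-\alpha}v(t)\to0$ as $t\to0$. The right side is integrable on $(0,1)$, because the expectation is bounded and $\alpha<2$. Integrating from $0$ to $s$ gives (2). ∎

By Lemma 1, every chaos component of $S$ has order less than $2q$. So these components can themselves serve as the weight $U$, and this is what produces a second factor of $S$.

## 4. The upper bound

For $g\in C^4_{\rm pol}$, write $\Delta(g)=Eg(F)-Eg(Z)$. Lemma 2 with $U=1$, $h=g$ and $s=1$ gives

$$
\Delta(g)=\sum_{i,j}\int_0^1 s\,E\big[S_{ij}\,\partial_{ij}g(Y_s)\big]\,ds. \tag{5}
$$

Taking instead $U=F_k$, $h(x)=x_ix_j$ and $s=1$ identifies the third moments:

$$
E[F_iF_jF_k]=2E[S_{ij}F_k]. \tag{6}
$$

Now apply Lemma 2 inside (5), with $U=S^{(p)}_{ij}$ and $h=\partial_{ij}g$, and sum over $p$. Using $E[S^{(p)}_{ij}]=0$, identity (6) and $\int_0^1s^2ds=\frac13$, we obtain

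$$
\begin{aligned}
\Delta(g)={}&\frac16\sum_{i,j,k}E[F_iF_jF_k]\;E[\partial_{ijk}g(Z)]\\
&+\sum_{p=1}^{2q-2}\sum_{i,j,k,l}\int_0^1\!\!\int_0^s s^{1+p/q}\,t^{1-p/q}\,
E\big[S^{(p)}_{ij}S_{kl}\,\partial_{ijkl}g(Y_t)\big]\,dt\,ds .
\end{aligned}\tag{7}
$$

In the first line, $\frac16\sum_{i,j,k}|E[F_iF_jF_k]|\le K_3$. In the second, the weight $s^{1+p/q}t^{1-p/q}$ has integral $\frac{q}{4(2q-p)}\le\frac q8$, and Lemma 1 gives

$$
\|S^{(p)}_{ij}S_{kl}\|_2\le\|S^{(p)}_{ij}\|_4\,\|S_{kl}\|_4\le 2q\,c(q)^2K_4 .
$$

By Cauchy–Schwarz, there is a constant $A=A(q,d)$ such that

$$
|\Delta(g)|\le A\,M(F)\,\max_{|m|\in\{3,4\}}\ \sup_{0\le t\le1}\|\partial^mg(Y_t)\|_2
\qquad\text{for all }g\in C^4_{\rm pol}. \tag{8}
$$

In particular $\rho(F,Z)\le A\,M(F)$, which is the upper bound.

## 5. The lower bound

Assume first that $\operatorname{tr}C\le1$. The polynomial

$$
P(x)=\sum_{|m|=3}\operatorname{sgn}\big(E[F^m]\big)\,x^m+\sum_{i=1}^dx_i^4
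$$

satisfies $\Delta(P)=K_3+K_4\ge M(F)$. We split it into a compactly supported part, controlled by $\rho$, and a tail, controlled by (8).

Fix a smooth function $\chi$ equal to $1$ on $\{|x|\le1\}$ and to $0$ on $\{|x|\ge2\}$. For $R\ge1$, let $P_R(x)=P(x)\chi(x/R)$. There is a constant $B=B(d)$ such that

$$
\|\partial^mP_R\|_\infty\le BR^4\quad(|m|\le4),\qquad
|\partial^m(P-P_R)(x)|\le\frac{B|x|^2}{R}\quad(|m|=3,4). \tag{9}
$$

Both bounds follow from Leibniz's rule. For the second, note that $P-P_R$ vanishes on $\{|x|\le R\}$. On $\{|x|\ge R\}$, the derivatives of order $k\le4$ of $P$ are $O(|x|^{4-k})$, and those of $1-\chi(x/R)$ are $O(|x|^{-k})$, with constants depending only on $d$. So the third and fourth derivatives of the product are $O(|x|)$ there, and $|x|\le|x|^2/R$.

By independence, Lemma 1 and (b), the components of $Y_t$ satisfy

$$
E[Y_{t,i}^4]=3C_{ii}^2+t^4\big(E[F_i^4]-3C_{ii}^2\big)\le E[F_i^4]\le9^qC_{ii}^2 .
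$$

Thus $\big\||Y_t|^2\big\|_2\le3^q\operatorname{tr}C\le3^q$. Apply the definition of $\rho$ to $P_R$, and apply (8) to $P-P_R$. By (9),

$$
M(F)\le\Delta(P_R)+\Delta(P-P_R)\le BR^4\,\rho(F,Z)+\frac{3^qAB}{R}\,M(F).
$$

Choose $R=\max(1,\,2\cdot3^qAB)$. The last term is then at most $M(F)/2$. Hence $\rho(F,Z)\ge c_1M(F)$ with $c_1=1/(2BR^4)$, which depends only on $q$ and $d$.

For general $C$, let $\sigma=\max(1,\operatorname{tr}C)^{1/2}$. If $g$ is a test function for $\rho$, then so is $g(\cdot/\sigma)$. Therefore

$$
\rho(F,Z)\ge\rho(F/\sigma,Z/\sigma)\ge c_1M(F/\sigma)\ge c_1\sigma^{-4}M(F).
$$

Taking any $c_2>\max(A,c_1)$ completes the proof of the Theorem. ∎

## 6. The covariance factor is necessary

This section is not used in the proof of the Theorem. Let $d=1$, $q=2$ and $\sigma\ge1$. Take independent standard normal variables $N,\xi_1,\eta_1,\xi_2,\eta_2,\dots$, and put

$$
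G_n=\frac{\sigma}{\sqrt n}\sum_{k=1}^n\xi_k\eta_k\in\mathcal H_2 .
$$

Then $G_n$ has variance $C=\sigma^2$ and converges in law to $\sigma N$. Its third cumulant vanishes, and $M(G_n)=6\sigma^4/n$. Conditioning on the $\xi_k$ shows that $G_n$ has the law of $\sigma\sqrt{V_n}\,N$, where $V_n=\frac1n\sum_{k\le n}\xi_k^2$ has mean $1$ and variance $2/n$.

Let $g$ be a test function for $\rho$. For $v>0$, set

$$
\psi(v)=Eg(\sigma\sqrt v\,N)=\int g(\sigma x)\,\varphi_v(x)\,dx,
$$

where $\varphi_v$ is the $\mathcal N(0,v)$ density. Since $|g|\le1$, we have $|\psi^{(k)}(v)|\le\|\partial_v^k\varphi_v\|_{L^1}=b_kv^{-k}$ for $k=0,1,2$, with absolute constants $b_k$. Hence there is an absolute constant $b$ such that

$$
|\psi(v)-\psi(1)-\psi'(1)(v-1)|\le b\,(v-1)^2\qquad(v>0).
$$

For $v\ge\frac12$ this is Taylor's formula. For $v<\frac12$, the left side is at most $2+b_1$ while $(v-1)^2\ge\frac14$.

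Substituting $v=V_n$ and taking expectations gives, for every $n$,

$$
\rho(G_n,\sigma N)\le\frac{2b}{n}=\frac{b}{3\,C^2}\,M(G_n).
$$

So no lower constant independent of $C$ exists, even for large $n$. For $q=2$ and $d=1$, the factor $\max(1,\operatorname{tr}C)^{-2}$ in the Theorem has the optimal order as $C\to\infty$.

## References

1. E. Azmoodeh, S. Campese, G. Poly, *Fourth moment theorems for Markov diffusion generators*, J. Funct. Anal. 266 (2014); arXiv:1305.5469.
2. H. Biermé, A. Bonami, I. Nourdin, G. Peccati, *Optimal Berry–Esseen rates on the Wiener space: the barrier of third and fourth cumulants*, ALEA 9 (2012); arXiv:1109.1546.
3. S. Campese, *Optimal convergence rates and one-term Edgeworth expansions for multidimensional functionals of Gaussian fields*, ALEA 10 (2013), 881–919.
4. H. Chen, *Optimal rate of convergence for vector-valued Wiener–Itô integral*, arXiv, March 2023. Numbering and wording refer to this version.
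5. H. Chen, Y. Chen, Y. Liu, *Optimal Sobolev rate for Gaussian density approximation of Wiener chaos vectors*, arXiv:2609.07066 (2026).
6. M. Ebina, I. Nourdin, G. Peccati, *Optimal local central limit theorems on Wiener chaos*, arXiv:2511.21496 (2025).
7. R. Herry, D. Malicet, G. Poly, *Superconvergence phenomenon in Wiener chaoses*, Ann. Probab. 52 (2024); arXiv:2303.02628.
8. M. Ledoux, *Chaos of a Markov operator and the fourth moment condition*, Ann. Probab. 40 (2012); arXiv:1210.7587.
9. P. Mansanarez, *Edgeworth expansion on sums of Wiener chaos*, arXiv:2611.19528 (2026).
10. P. Mansanarez, G. Poly, Y. Swan, *Edgeworth expansion on Wiener chaos*, arXiv:2510.14002 (2025).
11. S. Noreddine, I. Nourdin, *On the Gaussian approximation of vector-valued multiple integrals*, J. Multivariate Anal. 102 (2011), 1008–1017.
12. I. Nourdin, G. Peccati, *Normal Approximations with Malliavin Calculus*, Cambridge University Press, 2012.
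13. I. Nourdin, G. Peccati, *The optimal fourth moment theorem*, Proc. Amer. Math. Soc. 143 (2015); arXiv:1305.1527.
14. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
15. D. Nualart, G. Peccati, *Central limit theorems for sequences of multiple stochastic integrals*, Ann. Probab. 33 (2005).
16. G. Peccati, C. A. Tudor, *Gaussian limits for vector-valued multiple stochastic integrals*, Séminaire de Probabilités XXXVIII, Lecture Notes in Math. 1857 (2005), 247–262.
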